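\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs,dsfont}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathds R}
\newcommand{\I}{\mathds 1}
\newcommand{\E}{\mathscr{E}_{\alpha,V}}
\newcommand{\D}{\mathscr{D}_{\alpha,V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks
\title[Inward Averages and Nonlocal Dirichlet Forms]
{\bfseries Inward Averages and Functional Inequalities for Nonlocal
Dirichlet Forms With Finite Range Jumps or Large Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

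\begin{abstract}
Let $\alpha\in(0,2)$ and let $\mu_V(dx)=C_Ve^{-V(x)}\,dx$ be a
probability measure on $\R^d$. We give a short proof of the criteria
of X.~Chen and J.~Wang for the Poincar\'e and super Poincar\'e
inequalities of the form
$$\E(f,f)=\frac12\iint_{\{|x-y|\le1\}}
\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,dy\,\mu_V(dx).$$
The proof compares $f(x)$ with the mean of $f$ over a small ball lying
one jump closer to the origin. It needs no generator, Lyapunov
function or Sobolev embedding. It also lowers the threshold in the
Poincar\'e criterion to its optimal value $1$, and gives a smaller
rate function in the super Poincar\'e inequality. The companion
theorem for jumps longer than $1$ is proved in the same elementary way.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec1}

Fix $d\ge1$, $\alpha\in(0,2)$ and a locally bounded Borel function $V$
on $\R^d$ with $\int e^{-V(x)}\,dx<\infty$. Choose $C_V$ so that
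$\mu_V(dx):=C_Ve^{-V(x)}\,dx$ has total mass one. Cutting the
stable-like energy at jump length one produces the two forms
\begin{align*}
\E(f,f)&:=\frac12\iint_{\{|x-y|\le1\}}
\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,dy\,\mu_V(dx),\\
\D(f,f)&:=\frac12\iint_{\{|x-y|>1\}}
\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,dy\,\mu_V(dx).
\end{align*}
Here and below $f$ belongs to $C_b^\infty(\R^d)$, the space of smooth
functions that are bounded together with all their derivatives.

Poincar\'e type inequalities for such forms with an everywhere
positive kernel were obtained in \cite{MRS,WW,CW1}. J.~Wang \cite{W}
later found direct proofs based on Jensen's inequality. His Poincar\'e
criterion requires a lower bound on the kernel at every pair of
points, so it covers neither $\E$ nor $\D$. The perturbation theorems
of \cite{CWW} do allow a finite range of jumps, but they start from a
form already known to satisfy a super Poincar\'e inequality.

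Explicit criteria for $\E$ and $\D$ are due to Chen and Wang
\cite{CW}. Their proof for $\E$ has three ingredients:
\begin{itemize}
\item[(1)] a Lyapunov condition for the generator of an auxiliary
truncated form, together with a lemma that turns it into an energy
estimate;
\item[(2)] a local Poincar\'e inequality, obtained by covering a large
ball with small ones and joining these by chains;
\item[(3)] a local super Poincar\'e inequality, obtained from
fractional Sobolev and Nash inequalities on balls.
\end{itemize}

The aim of this note is to show that Jensen's inequality and Fubini's
theorem are enough. Let $Pf(x)$ be the mean of $f$ over the ball of
radius $1/4$ whose centre is reached from $x$ by moving a distance
$3/4$ towards the origin, stopping there if necessary. The energy
controls $f-Pf$, and the three ingredients are replaced as follows.
\begin{itemize}
\item[(1)] Far from the origin, $P$ averages over points where
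$e^{-V}$ is larger, so it shrinks the $L^2(\mu_V)$ norm. (See Lemma
\ref{tail}.)
\item[(2)] On a bounded set, $P^nf$ is constant for large $n$, so the
local Poincar\'e inequality is a telescoping sum. (See Proposition
\ref{locP}.)
\item[(3)] The local super Poincar\'e inequality is the sum of the
variances of $f$ over small cubes. (See Proposition \ref{locSP}.)
\end{itemize}

Several of these ideas have precedents. The inward ball itself occurs
in the proof of \cite[Lemma 3.3]{CW}, where it serves to bound the
drift of the Lyapunov function. Treating a ball and its complement
separately is the scheme of \cite{CGWW,CW}. Comparing $f(x)$ with
nearby values and absorbing the error is a known route to nonlocal
Hardy inequalities \cite{D}. The closest relative of (1) and (2) is
the work of Foss \cite{F}, who uses one-sided averages, weights and
orbits ending in an absorbing set to prove nonlocal Poincar\'e
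inequalities under a Dirichlet-type condition; see also the
layer-by-layer argument in \cite{AMRT}. Step (3) is a variant of the
classical derivation of Nash inequalities by averaging at a small scale
\cite{SC}, which was applied to nonlocal forms in \cite{W}. What is
added here is that the single operator $P$ does the work of both (1)
and (2), with no loss in the threshold. No result from these papers is
used in the proofs.

\subsection{Functional Inequalities for $\E$}
Following \cite{CW}, put for $r\ge1$
\begin{gather*}
k(r):=\inf_{|x|\le r+1}e^{-V(x)},\qquad K(r):=\sup_{|x|\le r}e^{-V(x)},\\
\Phi(r):=\inf_{|x|\ge r}\Big(e^{V(x)}\inf_{|x|-1\le|z|\le|x|-1/2}e^{-V(z)}\Big).
\end{gather*}
The function $\Phi$ is non-decreasing. We write
$$\Phi(\infty):=\lim_{r\to\infty}\Phi(r),\qquad
\Phi^{-1}(t):=\inf\{r\ge1:\Phi(r)\ge t\}.$$

\begin{theorem}\label{thE}
$(1)$ If $\Phi(\infty)>1$, then there is a constant $C_1>0$ such that
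\begin{equation}\label{PI}
\mu_V(f^2)\le C_1\E(f,f),\qquad f\in C_b^\infty(\R^d),\ \mu_V(f)=0.
\end{equation}

$(2)$ If $\Phi(\infty)=\infty$, then there are constants $C_2,C_3>0$
such that
\begin{equation}\label{SPI}
\mu_V(f^2)\le s\,\E(f,f)+\beta(s)\mu_V(|f|)^2,\qquad s>0,\ f\in C_b^\infty(\R^d),
\end{equation}
with
\begin{equation}\label{rate}
\beta(s)=\frac{C_2(1+s^{-d/\alpha})}{k(r_s)},\qquad r_s:=\Phi^{-1}(C_3s^{-1}).
\end{equation}
\end{theorem}

This contains the main theorem of \cite{CW}, which reads as follows.

\begin{corollary}[{\cite[Theorem 1.1]{CW}}]\label{cor}
Let
$$\ell:=\liminf_{|x|\to\infty}
\frac{\inf_{|x|-1\le|z|\le|x|-1/2}e^{-V(z)}}{\sup_{|x|\le|z|\le|x|+1}e^{-V(z)}},
\qquad \kappa:=\frac1\alpha2^{2d+1}(e+e^{1/2})(2^\alpha-1).$$

$(1)$ If $\ell>\kappa$, then \eqref{PI} holds for some $C_1>0$.

$(2)$ If $\ell=\infty$, then for some $C_2,C_3>0$ the inequality
\eqref{SPI} holds with
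\begin{equation}\label{oldrate}
\beta(s)=C_2(1+s^{-d/\alpha})\,r_s^{d+d^2/\alpha}
K(r_s)^{1+d/\alpha}k(r_s)^{-2-d/\alpha},\qquad r_s=\Phi^{-1}(C_3s^{-1}).
\end{equation}
\end{corollary}

\begin{remark}
The inverse $\Phi^{-1}$ is left unspecified in \cite{CW}, where the
proof uses radii larger than $1$. The restriction $r\ge1$ in our
definition has no effect for small $s$. Some such restriction is needed
for large $s$, since otherwise \eqref{oldrate} would vanish and $f=1$
would violate \eqref{SPI}.
\end{remark}

The next example shows what is gained by the threshold $1$, and that it
cannot be improved.

\begin{example}\label{ex}
\begin{itemize}
\item[(1)] For $V(x)=\lambda|x|$, the inequality \eqref{PI} holds for
every $\lambda>0$. In \cite[Example 1.2]{CW} it is obtained for
$\lambda>2\log\kappa$.
\item[(2)] For $V(x)=(d+1)\log(1+|x|)$, we have $\ell=\Phi(\infty)=1$,
and \eqref{PI} fails.
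\end{itemize}
\end{example}

\subsection{Functional Inequalities for $\D$}
We also reprove the second theorem of \cite{CW}.

\begin{theorem}[{\cite[Theorem 1.4]{CW}}]\label{thD}
$(1)$ Assume that
\begin{equation}\label{condD}
\liminf_{|x|\to\infty}\frac{e^{V(x)}}{|x|^{d+\alpha}}>0.
\end{equation}
Then there are constants $C_1,C_2>0$ such that every
$f\in C_b^\infty(\R^d)$ with $\mu_V(f)=0$ satisfies
$$\int f^2(x)\frac{e^{V(x)}}{1+|x|^{d+\alpha}}\,\mu_V(dx)\le C_1\D(f,f),
\qquad \mu_V(f^2)\le C_2\D(f,f).$$

$(2)$ Whatever the locally bounded function $V$, there is no
$\beta:(0,\infty)\to(0,\infty)$ for which \eqref{SPI} holds with $\D$
in place of $\E$.
\end{theorem}

\medskip

Section \ref{sec2} contains the two local inequalities for $\E$. In
Section \ref{sec3} we estimate $f$ outside a ball, and then prove
Theorem \ref{thE}, Corollary \ref{cor} and Example \ref{ex}. Theorem
\ref{thD} is proved in Section \ref{sec4}.

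\section{Local Poincar\'e-type Inequalities for $\E$}\label{sec2}

Write $p:=C_Ve^{-V}$ for the density of $\mu_V$, $\|\cdot\|$ for the
norm of $L^2(\mu_V)$, and $B_r:=\{x:|x|\le r\}$. For a bounded Borel set
$A$ of Lebesgue measure $|A|>0$, let $f_A:=|A|^{-1}\int_Af(y)\,dy$.
Jensen's inequality gives
\begin{equation}\label{J}
(f(x)-f_A)^2\le\frac1{|A|}\int_A(f(x)-f(y))^2\,dy,\qquad x\in\R^d.
\end{equation}

\begin{proposition}\label{locSP}
For all $r\ge1$, $0<t\le1$ and $f\in C_b^\infty(\R^d)$,
$$\|f\I_{B_r}\|^2\le 2d^{d/2}t^\alpha\,\E(f,f)
+\frac{d^{d/2}}{C_Vk(r)\,t^{d}}\,\mu_V(|f|)^2.$$
\end{proposition}

\begin{proof}
Partition $\R^d$ into half-open cubes $Q$ of diameter $t$, so that
$|Q|=d^{-d/2}t^d$. By \eqref{J},
\begin{align*}
\int_Qf^2\,d\mu_V-\frac{\mu_V(f\I_Q)^2}{\mu_V(Q)}
&=\min_{c\in\R}\int_Q(f-c)^2\,d\mu_V\le\int_Q(f-f_Q)^2\,d\mu_V\\
&\le d^{d/2}t^\alpha\int_Q\int_Q
\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,dy\,\mu_V(dx).
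\end{align*}
Sum over the cubes that meet $B_r$. They lie in $B_{r+1}$, so
$\mu_V(Q)\ge C_Vk(r)|Q|$. Since $\sum_Q\mu_V(f\I_Q)^2\le\mu_V(|f|)^2$,
the claim follows.
\end{proof}

We now define the inward average. Let $A_x$ be the open ball of radius
$1/4$ centred at
$$x^*:=\begin{cases}x-\dfrac34\dfrac{x}{|x|},&|x|>3/4,\\[2mm]
0,&|x|\le3/4.\end{cases}$$
Let $v:=|A_x|$, which depends only on $d$, and set $Pf(x):=f_{A_x}$. By
the triangle inequality,
\begin{equation}\label{geo}
|x-y|<1\quad\text{and}\quad|y|<\max\{|x|-1/2,\,1/4\}\qquad\text{for }y\in A_x.
\end{equation}

\begin{proposition}\label{locP}
For each $r\ge1$ there is a constant $c_r>0$ such that, for all
$f\in C_b^\infty(\R^d)$,
$$\|(f-f_{A_0})\I_{B_r}\|\le c_r\,\E(f,f)^{1/2}.$$
\end{proposition}

\begin{proof}
Let $h:=f-Pf$. By \eqref{J} and \eqref{geo},
$\|h\|^2\le(2/v)\,\E(f,f)$.

We have $Pf=f_{A_0}$ on $B_{3/4}$. By \eqref{geo} and induction,
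$P^nf=f_{A_0}$ on $B_{n/2+1/4}$ for all $n\ge1$. Taking
$n=\lceil2r\rceil$, we get
$$f-f_{A_0}=h+Ph+\dots+P^{n-1}h\qquad\text{on }B_r.$$
Since $A_x\subset B_r$ for $x\in B_r$, every $j\ge1$ satisfies
$$\sup_{B_r}|P^jh|\le\sup_{B_r}|Ph|\le\frac1v\int_{B_r}|h(y)|\,dy
\le\frac{\|h\|}{vC_Vk(r)}.$$
Hence $\|(f-f_{A_0})\I_{B_r}\|\le\big(1+n/(vC_Vk(r))\big)\|h\|$.
\end{proof}

\section{Functional Inequalities for Forms with Finite Range Jumps}\label{sec3}

\subsection{The Estimate Outside a Ball}
The following lemma takes the place of the Lyapunov condition.

\begin{lemma}\label{tail}
Let $r\ge1$ and $\Lambda>0$ be such that $\Phi(\rho)\ge\Lambda$ for all
$\rho>r$. Then, for all $f\in C_b^\infty(\R^d)$,
$$\Lambda^{1/2}\,\|f\I_{B_r^c}\|\le\Big(\frac2v\,\E(f,f)\Big)^{1/2}
+\Big(1+\frac6r\Big)^{d/2}\|f\|.$$
\end{lemma}

\begin{proof}
If $|x|>r$ and $y\in A_x$, then $|x|-1<|y|<|x|-1/2$ by \eqref{geo}. The
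definition of $\Phi$ therefore gives $\Lambda p(x)\le p(y)$. By Jensen's
inequality,
\begin{align*}
\Lambda\|(f-Pf)\I_{B_r^c}\|^2
&\le\frac1v\int_{B_r^c}\int_{A_x}(f(x)-f(y))^2p(y)\,dy\,dx
\le\frac2v\,\E(f,f),\\
\Lambda\|(Pf)\I_{B_r^c}\|^2
&\le\frac1v\int_{B_r^c}\int_{A_x}f(y)^2p(y)\,dy\,dx
=\int f(y)^2\,\frac{|S_y|}{v}\,\mu_V(dy),
\end{align*}
where $S_y:=\{x:|x|>r,\ y\in A_x\}$. In the first line we exchanged the
names of $x$ and $y$ to recognize the energy. If $x\in S_y$, then
$y\ne0$ and $\big|x/|x|-y/|y|\big|\le2|x-y|/|x|\le2/r$, so
$$\Big|x-y-\frac34\frac y{|y|}\Big|\le|x^*-y|+\frac34\cdot\frac2r
\le\frac14\Big(1+\frac6r\Big).$$
Thus $S_y$ lies in a ball of volume $(1+6/r)^dv$. The triangle
inequality applied to $f=(f-Pf)+Pf$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
(1) Since $\Phi(\infty)>1$, we can fix $r\ge1$ with
$\Phi(r)>(1+6/r)^d$. Let $\theta:=\big((1+6/r)^d/\Phi(r)\big)^{1/2}<1$
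and $g:=f-f_{A_0}$. Apply Proposition \ref{locP} to $f$, and Lemma
\ref{tail} with $\Lambda=\Phi(r)$ to $g$. As $\E(g,g)=\E(f,f)$, this
gives
$$\|g\|\le\|g\I_{B_r}\|+\|g\I_{B_r^c}\|
\le\big(c_r+(2/v)^{1/2}\big)\E(f,f)^{1/2}+\theta\|g\|.$$
The last term is finite and can be moved to the left. Since
$\mu_V(f^2)\le\|g\|^2$ when $\mu_V(f)=0$, we obtain \eqref{PI}.

(2) Put $C_3:=\max\{16/v,\,4\cdot7^d\}$, and first let $s\le1$. The
radius $r=r_s$ is finite because $\Phi(\infty)=\infty$, and Lemma
\ref{tail} applies to it with $\Lambda=C_3/s$. Hence
$$\|f\I_{B_r^c}\|^2\le\frac{2s}{C_3}\Big(\frac2v\,\E(f,f)+7^d\|f\|^2\Big)
\le\frac s4\,\E(f,f)+\frac12\|f\|^2.$$
Add to this the inequality of Proposition \ref{locSP} with
$t=\big(s/(8d^{d/2})\big)^{1/\alpha}$, and move $\frac12\|f\|^2$ to the
left. The result is
$$\|f\|^2\le s\,\E(f,f)+\frac{c\,s^{-d/\alpha}}{k(r_s)}\,\mu_V(|f|)^2,
\qquad0<s\le1,$$
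where $c$ depends only on $d$, $\alpha$ and $C_V$. For $s>1$, use this
inequality at $s=1$ and the bound $k(r_s)\le k(1)$. In both cases
\eqref{SPI} and \eqref{rate} hold with $C_2:=c\,k(1)/k(r_1)\ge c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The supremum in the definition of $\ell$ is at least $e^{-V(x)}$, so
$\Phi(\infty)\ge\ell$. Moreover $\kappa>1$, because
$2^\alpha-1\ge\alpha\log2$. Thus Theorem \ref{thE} applies in both
cases. Finally, $r_s\ge1$ and $K(r_s)\ge k(r_s)$, so the function in
\eqref{rate} is at most the one in \eqref{oldrate}.
\end{proof}

\subsection{Optimality of the Threshold}

\begin{proof}[Proof of Example \ref{ex}]
(1) Here $\Phi\equiv e^{\lambda/2}>1$, and Theorem \ref{thE}\,(1)
applies.

(2) The expressions defining $\ell$ and $\Phi$ both equal
$\big((1+|x|)/(1/2+|x|)\big)^{d+1}$, which decreases to $1$. Take a
nonzero odd function $\varphi\in C^\infty(\R^d)$ supported in
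$\{1\le|x|\le2\}$, and let $f_n(x):=\varphi(x/n)$ for $n\ge2$. Then
$\mu_V(f_n)=0$ and $\mu_V(f_n^2)\ge c_1n^{-1}$ for some $c_1>0$, whereas
$$\E(f_n,f_n)\le\frac{\|\nabla\varphi\|_\infty^2}{2n^2}\,\mu_V(|x|\ge n-1)
\int_{\{|z|\le1\}}\frac{dz}{|z|^{d+\alpha-2}}\le c_2n^{-3}.$$
So \eqref{PI} fails.
\end{proof}

\section{Functional Inequalities for Forms with Large Jumps}\label{sec4}

When long jumps are available, averages over two fixed balls suffice.
Part (1) below adapts the use of Jensen's inequality in \cite{W}. Part
(2) is the argument of \cite{CW}, included for completeness.

\begin{proof}[Proof of Theorem \ref{thD}]
(1) The constants $c_i$ below do not depend on $f$. Consider the finite
measure $\nu(dx):=(1+|x|^{d+\alpha})^{-1}\,dx$. Let $U$ and $U'$ be the
open unit balls centred at $0$ and at $(4,0,\dots,0)$. Set $U_x:=U$ if
$|x|\ge2$ and $U_x:=U'$ otherwise, and let $Tf(x):=f_{U_x}$. For
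$y\in U_x$ we have $1<|x-y|\le|x|+5$ and $p(y)\ge C_Vk(4)$. By
\eqref{J},
$$\nu\big((f-Tf)^2\big)\le c_1\int\int_{U_x}
\frac{(f(x)-f(y))^2}{|x-y|^{d+\alpha}}\,p(y)\,dy\,dx\le2c_1\D(f,f).$$
Since $Tf=f_U$ on $U'$, we also have
$$(f_{U'}-f_U)^2\le\frac1{|U'|}\int_{U'}(f-Tf)^2\,dx
\le c_2\,\nu\big((f-Tf)^2\big).$$
As $|f-f_U|\le|f-Tf|+|f_{U'}-f_U|$, these two bounds give
$$\nu\big((f-f_U)^2\big)\le c_3\D(f,f).$$

By \eqref{condD} and the local boundedness of $V$, we have
$\mu_V\le c_4\nu$. If $\mu_V(f)=0$, then
$f_U^2\le\mu_V((f-f_U)^2)\le c_3c_4\D(f,f)$, and therefore
$\nu(f^2)\le c_5\D(f,f)$. Both assertions follow, because the weighted
integral in the statement equals $C_V\nu(f^2)$ and
$\mu_V(f^2)\le c_4\nu(f^2)$.

(2) Let $0<\varepsilon\le1$, and let $f$ be smooth, nonzero and
supported in $B_\varepsilon$. From
$(f(x)-f(y))^2\le2f(x)^2+2f(y)^2$ we get
$$\D(f,f)\le\mu_V(f^2)\int_{\{|z|>1\}}\frac{dz}{|z|^{d+\alpha}}
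+\int f(y)^2\,dy\le M\mu_V(f^2),$$
with $M$ independent of $f$ and $\varepsilon$. Also
$\mu_V(|f|)^2\le\mu_V(B_\varepsilon)\mu_V(f^2)$. A super Poincar\'e
inequality for $\D$ would thus give
$1\le sM+\beta(s)\mu_V(B_\varepsilon)$ for all $s>0$. This is false for
$s=1/(2M)$ and small $\varepsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRT} F.~Andreu, J.~M.~Maz\'on, J.~D.~Rossi and J.~Toledo,
A nonlocal $p$-Laplacian evolution equation with nonhomogeneous
Dirichlet boundary conditions, \emph{SIAM J. Math. Anal.} \textbf{40}
(2009), 1815--1851.

\bibitem{CGWW} P.~Cattiaux, A.~Guillin, F.-Y.~Wang and L.~Wu, Lyapunov
conditions for super Poincar\'e inequalities, \emph{J. Funct. Anal.}
\textbf{256} (2009), 1821--1841.

\bibitem{CWW} X.~Chen, F.-Y.~Wang and J.~Wang, Perturbations of
functional inequalities for L\'evy type Dirichlet forms,
arXiv:1303.7349.

\bibitem{CW1} X.~Chen and J.~Wang, Weighted Poincar\'e inequalities for
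nonlocal Dirichlet forms, arXiv:1207.7140.

\bibitem{CW} X.~Chen and J.~Wang, Functional inequalities for nonlocal
Dirichlet forms with finite range jumps or large jumps,
arXiv:1212.6100.

\bibitem{D} B.~Dyda, A fractional order Hardy inequality,
\emph{Illinois J. Math.} \textbf{48} (2004), 575--588.

\bibitem{F} M.~Foss, Nonlocal Poincar\'e inequalities for integral
operators with integrable nonhomogeneous kernels, arXiv:1911.10292.

\bibitem{MRS} C.~Mouhot, E.~Russ and Y.~Sire, Fractional Poincar\'e
inequalities for general measures, arXiv:0911.4563.

\bibitem{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-Type
Inequalities}, Cambridge University Press, 2002.

\bibitem{WW} F.-Y.~Wang and J.~Wang, Functional inequalities for
stable-like Dirichlet forms, arXiv:1205.4508.

\bibitem{W} J.~Wang, A simple approach to functional inequalities for
non-local Dirichlet forms, arXiv:1306.2854.

\end{thebibliography}

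\end{document}
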